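\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal Search and Discovery with Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consumer pays to discover products and pays again to inspect them. Existing solutions of this problem assume that inspecting one product reveals nothing about the others. I let match values be exchangeable within classes of products, so that the consumer learns about their distribution, and determine when reservation values remain optimal. If a class is discovered all at once, they are optimal for every prior. If its members are discovered in decreasing order of their observable valuations, they are always optimal if and only if the prior satisfies a classical monotonicity condition. If the order is unrestricted, they are always optimal if and only if there is nothing to learn. In the positive cases, beliefs about future discoveries may be arbitrary, and the eventual purchase theorem continues to hold.
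\end{abstract}

\section{Introduction}

Consumers who search in an unfamiliar market rarely know which products exist, or how well such products tend to suit them. \citet{Greminger} addresses the first of these frictions. In his search and discovery (SD) problem, a consumer pays to discover products, which reveals part of their valuations, and pays again to inspect a product, which reveals its match value. He shows that with stationary beliefs and independent match values it is optimal to take the action with the largest reservation value. This paper adds the second friction.

Consider a consumer browsing apartments. The listings show rent and size, but only a visit shows whether she likes a place. After a disappointing visit she also expects less from similar apartments, including those on pages she has not yet opened. A visit therefore changes the payoff of other visits and of further browsing. This violates the independence on which the existing solutions rest, and \citet[Section 4.2 and Appendix D]{Greminger} names such learning as a limitation of his result.

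The contribution of this paper is to determine how much of this learning a reservation value policy can accommodate. I group products into classes with exchangeable match values. The answer depends on how the members of a class are discovered.

\begin{center}
\begin{tabular}{ll}
\toprule
Members of a class are discovered & Reservation values are always optimal\\
\midrule
on a single page & for every prior\\
in decreasing order of partial valuation & if and only if the prior is monotone\\
in an arbitrary order & if and only if match values are i.i.d.\\
\bottomrule
\end{tabular}
\end{center}

A prior is monotone if observations below a level never raise the expected gain above that level. Dirichlet priors are an example. Theorem \ref{thm:policy} gives the positive statements. It allows any number of classes, any beliefs about future discoveries, and infinitely many products. Theorem \ref{thm:converse} gives the negative statements, and does so for every prior that violates the respective condition. Theorem \ref{thm:purchase} extends the eventual purchase theorem to the positive cases.

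Section 2 reviews earlier work and Section 3 sets up the problem. Section 4 presents the optimal policy and its limits, Section 5 treats purchases and payoffs, and Section 6 concludes. All proofs are in the appendix.

\section{Related Literature}

With independent match values, the SD problem is a branching bandit \citep{Weiss,KO}. Index policies are then known to be optimal without stationarity. \citet{FP} derive a recursive index for expanding a set of alternatives, \citet{BFLL} solve Pandora's problem under tree constraints, and \citet{Zhang} gives indices and a discrete choice representation for search on a tree. Allowing general beliefs about discoveries is therefore not new in itself. These models require that taking an action leaves the other available actions unaffected. For example, Assumption 1 of \citet{Zhang} makes sibling nodes independent given their ancestors. The present results drop this requirement. An inspection may inform the consumer about other available inspections, and about what discovery will yield.

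Search from an unknown distribution is studied by \citet{Rothschild}, \citet{RS} and \citet{BS}. My monotonicity condition is of the kind these authors use to obtain myopic stopping rules. The closest result with several classes is that of \citet{Adam}, who obtains reservation prices when the searcher learns within classes of identical alternatives, all available from the start. Here the members of a class can differ and may have to be discovered. Identical products are automatically in decreasing order, so the second row of the table says exactly when Bayesian learning within Adam's classes is compatible with limited awareness. Under unrestricted correlation, the literature turns to approximation \citep{CGTTZ}.

\citet{Choi} asks which payoff structures admit index rules when the set of options is given. He assumes declining one-inspection gains for his general test, and rules out index rules by exhibiting two inspections that pay only in combination. Theorem \ref{thm:converse} uses the same logic, with a complementarity that comes from learning.

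The proofs use the capped values of \citet{KWW}, \citet{Armstrong} and \citet{CDK}, which go back to \citet{Weber}, in the nested form of \citet{BW} and \citet{Zhang}. They also use the idea of \citet{Whittle} that a project with internal choices behaves like a single arm if the best choice does not depend on the outside option. To my knowledge, two ingredients are new. The first is an interchange argument that establishes this property for every exchangeable prior (Lemma \ref{lem:order}). The second handles classes whose members are tied together across discoveries (Lemma \ref{lem:spread} and the proof of Theorem \ref{thm:policy}).

\section{The Search and Discovery Problem with Learning}

A risk-neutral consumer buys one product or takes an outside option worth $u_0$. Product $j$ offers utility $u_j=x_j+y_j$. Discovering it reveals the partial valuation $x_j$, and inspecting it reveals the match value $y_j$. Only discovered products can be inspected, and only inspected products can be bought. Recall is free. I write $\vee$ and $\wedge$ for maximum and minimum, and set $\max\emptyset=-\infty$.

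\textbf{Discovery.} Products are arranged on finite, possibly empty pages $t=0,1,\dots$, and $h_j$ is the page of product $j$. Page 0 is known at the outset, and the $t$-th discovery reveals page $t$. Revealing page $t$ means observing a signal $\sigma_t$ in a Borel space. The signal lists the products on the page with their partial valuations and classes. It also says whether another discovery is available and, if so, its cost $c^d_t\ge\kappa$, where $\kappa>0$ is a constant. The joint law of the signals is arbitrary. The consumer may thus learn about partial valuations, page sizes, costs and the number of pages.

\textbf{Learning.} When a class $g$ first appears, the signal specifies its inspection cost $c_g>0$ and a prior $\Pi_g$ with finite means. Given all signals, match values are independent across classes and have law $\Pi_g$ within class $g$. Members of a class are \emph{ranked} by page, and within a page by decreasing partial valuation, with ties broken in a fixed way. The signal also says which of two kinds the class is.
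\begin{itemize}
\item A \emph{local} class has all its members on one page. Its prior is any exchangeable law for their match values.
\item A \emph{spread} class may have members on many pages. Its prior is the law of an infinite exchangeable sequence, whose terms go to the members in order of rank. The class is \emph{sorted} if partial valuations weakly decrease along the ranking, as on a list ordered by price when $x_j$ is minus the price.
\end{itemize}
A product with an independent match value is a local class of size one.

For an exchangeable sequence $Y_1,Y_2,\dots$, let
\[
G(z\mid y_1,\dots,y_k)=\E[(Y_{k+1}-z)^+\mid Y_1=y_1,\dots,Y_k=y_k].
\]
Its law is \emph{monotone} if, for every $k\ge1$ and almost every $(y_1,\dots,y_k)$,
\begin{equation}\label{eq:mono}
G(z\mid y_1,\dots,y_k)\le G(z\mid y_1,\dots,y_{k-1})\qquad\text{for all }z\ge\max_{i\le k}y_i .
\end{equation}
Under a Dirichlet prior with weight $\alpha$ \citep{Ferguson}, the left side equals $\frac{\alpha}{\alpha+k}G(z)$, so \eqref{eq:mono} holds.

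\subsection{The Consumer's Dynamic Decision Problem}

In each period the consumer inspects a discovered product, makes the next discovery, or stops. If she stops she receives $b$, the largest of $u_0$ and the utilities of the inspected products. Some products on page 0 may be inspected at the outset. She maximizes the expected value of $b$ at stopping less all costs. To keep this value finite, I assume that
\begin{equation}\label{eq:R}
R=u_0\vee\sup_j\,(u_j-\kappa h_j/2)\quad\text{has a finite mean.}
\end{equation}
This holds if the positive parts of the best utilities on the pages are stochastically dominated by one square-integrable variable. The problem of \citet{Greminger} is the case of classes of size one, stationary pages and constant costs.

Conditional expectations always include the signals seen so far, and statements about histories hold almost surely.

\section{Optimal Policy}

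At any point, the consumer has several \emph{sources} of further search. Each class with a discovered but uninspected member is a source, and so is discovery if it is available. In the \emph{stand-alone problem} of a source she keeps her current beliefs, has a hypothetical outside option $z\ge b$, and may use that source only. For a class, this means inspecting its currently known members. For discovery, it means discovering as often as she likes and inspecting only the newly found products.

The reservation value of a source is the smallest $z\ge b$ at which stopping at once is optimal in its stand-alone problem. I call it the \emph{search value} $z^s_g$ for class $g$ and the \emph{discovery value} $z^d$ for discovery. Neither depends on which other sources are available.

\begin{theorem}\label{thm:policy}
Suppose that every spread class is sorted and has a monotone prior. Let $\bar z$ be the largest of $b$ and the current reservation values. Every policy that obeys the following rules is optimal.
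\begin{itemize}
\item \textsc{Stopping rule}: If $\bar z=b$, stop.
\item \textsc{Inspection rule}: If $\bar z=z^s_g>b$, inspect the first-ranked uninspected member of class $g$.
\item \textsc{Discovery rule}: If $\bar z=z^d>b$, discover the next page.
\end{itemize}
When several rules apply, any of them may be followed.
\end{theorem}

With a single page and a single class, the theorem says that in directed search the consumer should inspect in decreasing order of partial valuation, whatever her exchangeable prior. One might expect her to experiment on a poor product and keep the best one for later. Both inspections are equally informative, however. What she loses by not keeping the best product is covered by what she gains when she stops after one inspection.

For spread classes, the difficulty is that an inspection changes the discovery value. Sorting and monotonicity ensure that undiscovered members of a class matter only at levels at which its known members would already have been inspected. The relevant information therefore arrives before it is needed.

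\subsection{Calculating the Reservation Values}

Let $Q$ take values in $[-\infty,\infty)$, with $\E[Q^+\mid\G]<\infty$ for some information $\G$. For $c>0$, let $\rho(Q,c\mid\G)$ be the unique $r$ that solves $\E[(Q-r)^+\mid\G]=c$. It is $-\infty$ if $Q=-\infty$ almost surely given $\G$.

Take disjoint sets $K$ and $I$ of inspected and uninspected members of class $g$, and let $i$ be the first-ranked member of $I$. Starting from $v(\emptyset|K)=W(\emptyset|K)=-\infty$, define
\begin{equation}\label{eq:class}
\begin{gathered}
Q(I|K)=u_i\vee W(I\setminus i\,|\,K\cup i),\qquad v(I|K)=\rho\big(Q(I|K),c_g\mid y_K\big),\\
W(I|K)=v(I|K)\wedge Q(I|K).
\end{gathered}
\end{equation}

Next, give each product a \emph{capped value} $\tilde w_k$. Number the members of its class by rank. In a local class of size $m$, let $v_k=v(\{k,\dots,m\}|\{1,\dots,k-1\})$ and
\[
\tilde w_k=v_1\wedge\dots\wedge v_k\wedge u_k ,
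\]
so that $W(\{1,\dots,m\}|\emptyset)=\max_k\tilde w_k$. In a spread class, let $\zeta_k=\rho(u_k,c_g\mid y_1,\dots,y_{k-1})$ be the myopic value of product $k$. Say that $k$ \emph{counts} if $\zeta_k>\max_{i<k}u_i$. Set $\tilde w_k=\zeta_k\wedge u_k$ if $k$ counts, and $\tilde w_k=-\infty$ otherwise.

Finally, let $P_t$ be the largest capped value on page $t$. Let $\F_t$ contain the signals and \emph{all} match values on pages $0,\dots,t$, whether inspected or not. Define
\begin{equation}\label{eq:disc}
Q_t=P_{t+1}\vee D_{t+1},\qquad d_t=\rho(Q_t,c^d_t\mid\F_t),\qquad D_t=d_t\wedge Q_t ,
\end{equation}
with $d_t=D_t=-\infty$ when no discovery is available. With an unbounded number of pages, these are the limits of the values obtained when discovery ends at page $T$.

\begin{proposition}\label{prop:values}
Under the assumptions of Theorem \ref{thm:policy}, consider a state after $t$ discoveries. Let $K_g$ and $I_g$ be the inspected and the known uninspected members of class $g$, and let $\ell=b\vee\max_g z^s_g$.
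\begin{enumerate}
\item[(a)] $z^s_g=b\vee v(I_g|K_g)$. If $g$ is spread and has been inspected in order of rank, then $z^s_g=b\vee\zeta_j$ for its next member $j$.
\item[(b)] $\ell\vee z^d=\ell\vee d_t$.
\item[(c)] If the myopic values $m_t=\rho(P_{t+1},c^d_t\mid\F_t)$ weakly decrease in $t$, then $d_t=m_t$. Here $m_t=-\infty$ when no discovery is available.
\end{enumerate}
\end{proposition}

In the baseline of \citet{Greminger}, $m_t$ is constant for as long as discovery is available, so Theorem \ref{thm:policy} and part (c) return his policy. For a Dirichlet prior with weight $\alpha$ and base distribution $F$, part (a) gives the $k$-th member of a sorted class the search value $b\vee(x_k+\xi_k)$, where
\[
\int_{\xi_k}^\infty[1-F(y)]\,\mathrm dy=c_g\,\frac{\alpha+k-1}{\alpha}.
\]
This is the equation of \citet{Weitzman} with an inspection cost that rises in the rank.

\subsection{Limitations}

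It would be desirable to drop the conditions on spread classes from Theorem \ref{thm:policy}. The next result shows that this is impossible.

\begin{theorem}\label{thm:converse}
Let $\Pi$ be the law of an infinite exchangeable sequence with finite mean. In each of the following cases there is a problem with a single class, with prior $\Pi$, in which stopping is strictly optimal in both stand-alone problems but is not optimal in the full problem.
\begin{enumerate}
\item[(a)] $\Pi$ is not monotone. The class can be taken to be sorted, with equal partial valuations.
\item[(b)] $\Pi$ is not i.i.d. The class is then allowed to be unsorted.
\end{enumerate}
One known uninspected product and one undiscovered product suffice.
\end{theorem}

No other choice of reservation values can repair this. Suppose a rule values each source without regard to the availability of the other, and stops when no value exceeds $b$. If it is optimal in the two stand-alone problems, it stops in the full problem. Since an i.i.d.\ class can be split into classes of size one, Theorems \ref{thm:policy} and \ref{thm:converse} together prove the table in the introduction.

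Without sorting, even the order of inspection can change. Let match values equal $24$ with probability $\theta$ and $0$ otherwise, with $\theta$ uniform on $[0,1]$. This is a Dirichlet prior. Let $u_0=9$ and let inspections cost $1$. The consumer knows two products, with $x_1=-9$ and $x_2=-100$. At cost $100$ she can discover a third with $x_3=100$. Discovering and inspecting it yields the posterior mean of $y_3$ less $1$. That mean is $8$ or $16$ after one observation, and $6$, $12$ or $18$ after two.

Stopping at once yields $9$, and discovering at once yields $11$. Inspecting product 1 first yields
\[
-1+\tfrac12\max\{9,\,7,\,\tfrac{26}{3}\}+\tfrac12\max\{15,\,15,\,\tfrac{46}{3}\}=\tfrac{67}{6},
\]
where the entries correspond to stopping, discovering and inspecting product 2. She can instead inspect product 2 first, discover if $y_2=24$, and otherwise inspect product 1 and stop. This yields $-1+\frac12\cdot15+\frac12\cdot10=\frac{69}{6}$. She therefore starts with a product that she will never buy.

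A separate question is whether the myopic value $m_t$ can replace the recursion \eqref{eq:disc} when the consumer learns about partial valuations. \citet[Section 4.2]{Greminger} observes that suitable priors are hard to find. With exchangeable pages and match values that are unbounded below, there are none.

\begin{proposition}\label{prop:myopic}
Let all classes have size one, with match values that are unbounded below. Let $\sigma_0$ be fixed and $\sigma_1,\sigma_2,\dots$ be exchangeable, with nonempty pages whose best utility has finite variance. Let discovery always be available at cost $c^d$. If $d_0=m_0$ for every $c^d>0$, then $P_1,P_2,\dots$ are i.i.d.
\end{proposition}

\section{Eventual Purchases and Consumer's Payoff}

Although beliefs change during search, outcomes can still be found without listing search paths. Suppose that no product is inspected at the outset. Define the \emph{effective values}
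\[
w_0=u_0,\qquad w_j=d_0\wedge\dots\wedge d_{h_j-1}\wedge\tilde w_j .
\]
They depend on the realized signals and valuations, but not on the consumer's actions.

Effective values can tie because products share a cap. To resolve such ties, assign to each product $j$ a \emph{route}, which is a sequence of actions with values. It starts with the $h_j$ discoveries, valued at $d_0,\dots,d_{h_j-1}$. In a local class it continues with the inspections of the members up to $j$, valued at $v_1,\dots,v_j$. In a spread class it continues with the inspection of $j$ alone, valued at $\zeta_j$ if $j$ counts and at $-\infty$ otherwise. It ends with the purchase, valued at $u_j$. The route of the outside option is its purchase. Then $w_j$ is the smallest value on the route of $j$. Let $w_{j\setminus k}$ be the smallest value among the actions on this route that are not on the route of $k$.

\begin{theorem}\label{thm:purchase}
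Under the assumptions of Theorem \ref{thm:policy}, the optimal expected payoff is $\E[\sup_j w_j]$, where $j$ ranges over all products and the outside option. If a policy of Theorem \ref{thm:policy} buys $j$, then $w_{j\setminus k}\ge w_{k\setminus j}$ and $w_j\ge w_k$ for every $k\ne j$.
\end{theorem}

When the pairwise comparisons have no ties, they identify the purchase. The demand for a product is then the probability that it wins all of them.

\section{Conclusion}

Reservation values solve the SD problem under arbitrary exchangeable learning within a page, and under monotone learning along a sorted list. Neither restriction on learning across pages can be relaxed. The order in which a platform displays products thus determines whether a consumer who learns can search by a simple rule.

I do not characterize the optimal policy in the cases covered by Theorem \ref{thm:converse}. I have also maintained obligatory inspection, free recall, a common inspection cost within each class, and the assumption that later discovery signals say nothing about the match values of a known class. Relaxing these assumptions is left for future work.

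\appendix
\section*{Appendix}
\section{Proofs of Theorems and Propositions}

\subsection{Auxiliary Results}

\begin{lemma}\label{lem:cap}
Let $r=\rho(Q,c\mid\G)$ and $r'=\rho(Q',c\mid\G)$.
\begin{enumerate}
\item[(a)] For real $\G$-measurable $z$,
\[
\E[z\vee(r\wedge Q)\mid\G]=\max\{z,\ \E[z\vee Q\mid\G]-c\}.
\]
The second term attains the maximum if and only if $z\le r$, and the first if and only if $z\ge r$.
\item[(b)] Let $\ell$ be $\G$-measurable, possibly $-\infty$. If $\ell\vee Q\le\ell\vee Q'$ on an event in $\G$, then on that event $\ell\vee r\le\ell\vee r'$ and $\ell\vee(r\wedge Q)\le\ell\vee(r'\wedge Q')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $z\mapsto\E[(Q-z)^+\mid\G]$ is continuous, and strictly decreasing where positive. This gives the comparison of the two terms in (a). For $z\ge r$ the left side is $z$. For $z<r$ we have $z\vee(r\wedge Q)=z\vee Q-(Q-r)^+$, which gives the identity. In (b), if $r>\ell$ then $(Q'-r)^+\ge(Q-r)^+$, so $r'\ge r$. The last claim follows from $\ell\vee(r\wedge Q)=(\ell\vee r)\wedge(\ell\vee Q)$.
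\end{proof}

\begin{lemma}\label{lem:disc}
\begin{enumerate}
\item[(a)] The truncated values increase in $T$ to limits that satisfy \eqref{eq:disc}, with $d_t<\infty$. For real $\F_t$-measurable $z\le R+\kappa t/2$, we have $\E[z\vee D_t\mid\F_t]\le\E[R\mid\F_t]+\kappa t/2$.
\item[(b)] Let $\ell$ be $\F_t$-measurable, possibly $-\infty$. Suppose that on an event in $\F_t$, two sequences of page values satisfy $\ell\vee P_s\le\ell\vee P'_s$ for all $s>t$. Then on that event the same inequality holds for $Q_t$, $d_t$ and $D_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_t=\sup_{j:h_j>t}(u_j-\kappa(h_j-t))$. Then $S_t\le R+\kappa t/2$ and $P_{t+1}\vee S_{t+1}\le S_t+\kappa$. I claim that for every truncation and every real $\F_t$-measurable $z$,
\[
\E[z\vee Q_t\mid\F_t]\le\E[z\vee(S_t+\kappa)\mid\F_t],\qquad \E[z\vee D_t\mid\F_t]\le\E[z\vee S_t\mid\F_t].
\]
This follows by backward induction. The second bound at $t+1$, applied to $z\vee P_{t+1}$, gives the first at $t$. The first gives the second by Lemma \ref{lem:cap}(a) and $c^d_t\ge\kappa$.

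The truncated values increase in $T$ by Lemma \ref{lem:cap}(b). The first bound shows that $d_t$ is bounded above uniformly in $T$. Monotone convergence and continuity in $z$ then carry \eqref{eq:disc} and both bounds to the limit. Part (b) follows from Lemma \ref{lem:cap}(b) by backward induction and passage to the limit.
\end{proof}

\begin{lemma}\label{lem:order}
For any class and any real outside option $z$, the stand-alone problem with inspected set $K$ and uninspected set $I$ has value $\E[z\vee W(I|K)\mid y_K]$. For every $j\in I$,
\begin{equation}\label{eq:bell}
\E[z\vee W(I|K)\mid y_K]\ \ge\ -c_g+\E[z\vee u_j\vee W(I\setminus j\,|\,K\cup j)\mid y_K],
\end{equation}
with equality if $j$ is first-ranked in $I$ and $z\le v(I|K)$.
\end{lemma}
\begin{proof}
Label the first-ranked member of $I$ by $1$, so that $x_1\ge x_j$ for all $j\in I$. Let $B_j$ be the value of inspecting $j$ first and continuing optimally. I show that $B_1\ge B_j$ by induction on $|I|$. Fix $j\ne1$ and condition on $y_K$ throughout.

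Let $A$ and $A'$ be the next two match values observed. Their joint law is symmetric and does not depend on which products are inspected. Let $\Phi(a,a',r)$ be the optimal value once products $1$ and $j$ are inspected, the observations are $a$ and $a'$, and the best option is $r$. By exchangeability, $\Phi$ is symmetric in $(a,a')$. It is nondecreasing and $1$-Lipschitz in $r$, because the payoff of each continuation policy is.

By induction, after inspecting $j$ it is optimal either to stop or to inspect product $1$. Let $S$ be the set of values of $A$ for which the consumer does the latter. Compare this with the following policy: inspect product $1$, stop if $A\notin S$, and otherwise inspect $j$ and continue optimally. The first two inspections have the same expected cost under both policies. Hence
\[
B_1-B_j\ \ge\ \E[\one\{A\notin S\}\,\delta(A)]+\E[\one\{A\in S\}\,\Delta(A,A')],
\]
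where
\begin{align*}
\delta(a)&=z\vee(x_1+a)-z\vee(x_j+a)\ \ge 0,\\
\Delta(a,a')&=\Phi\big(a,a',z\vee(x_1+a)\vee(x_j+a')\big)-\Phi\big(a,a',z\vee(x_j+a)\vee(x_1+a')\big).
\end{align*}
The function $\Delta$ is bounded by $x_1-x_j$ in absolute value and is antisymmetric. So $\E[\one\{A\in S,A'\in S\}\Delta(A,A')]=0$. Moreover,
\[
z\vee(x_j+a)\vee(x_1+a')\ \le\ \big[z\vee(x_1+a)\vee(x_j+a')\big]+\delta(a'),
\]
so $\Delta(a,a')\ge-\delta(a')$. Therefore
\[
B_1-B_j\ \ge\ \E[\one\{A\notin S\}\delta(A)]-\E[\one\{A'\notin S\}\delta(A')]=0 .
\]

The value is thus $\max\{z,B_1\}$. A second induction on $|I|$ gives $B_1=\E[z\vee Q(I|K)]-c_g$, and Lemma \ref{lem:cap}(a) turns the value into $\E[z\vee W(I|K)]$. The right side of \eqref{eq:bell} is $B_j$, and the equality case is that of Lemma \ref{lem:cap}(a).
\end{proof}

\begin{lemma}\label{lem:spread}
Let $k$ belong to a sorted class with a monotone prior. Let $I$ and $K$ be disjoint sets of members ranked before $k$.
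\begin{enumerate}
\item[(a)] If $k$ counts and $x\ge x_k$, then $G(\zeta_k-x\mid y_K)\ge c_g$. That is, given $y_K$, a member with partial valuation $x$ has myopic value at least $\zeta_k$.
\item[(b)] If $k$ counts and $I\ne\emptyset$, then $v(I|K)\ge\zeta_k$ and $W(I|K)=\max_{i\in I}u_i$.
\item[(c)] Suppose that $I\cup K$ contains all members ranked before $k$, and let $b\ge\max_{i\in K}u_i$ be known given $y_K$. Then
\[
b\vee W(I\cup k|K)=b\vee W(I|K)\vee\tilde w_k .
\]
If $I\ne\emptyset$, then also $b\vee v(I\cup k|K)=b\vee v(I|K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each $i$ ranked before $k$, we have $\zeta_k-x_k>u_i-x_k\ge y_i$. By exchangeability we may list the observations in $K$ first and apply \eqref{eq:mono} repeatedly. This gives
\[
G(\zeta_k-x\mid y_K)\ge G(\zeta_k-x_k\mid y_K)\ge G(\zeta_k-x_k\mid y_1,\dots,y_{k-1})=c_g .
\]

(b) Since $Q(I|K)\ge u_i$ for the first-ranked $i\in I$, the value $v(I|K)$ is at least the myopic value of $i$, and hence at least $\zeta_k$. The same holds at every stage of \eqref{eq:class}. As $\zeta_k$ exceeds all utilities in $I$, none of the caps binds.

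(c) Use induction on $|I|$. If $I=\emptyset$, then $W(\{k\}|K)=\zeta_k\wedge u_k$. This equals $\tilde w_k$ if $k$ counts, and is at most $b$ otherwise.

If $I\neq\emptyset$, let $i$ be its first-ranked member. The induction hypothesis with $b\vee u_i$ in place of $b$ gives
\[
b\vee Q(I\cup k|K)=b\vee Q(I|K)\vee\tilde w_k .
\]
Let $\ell=b\vee v(I|K)$. By (b), $\tilde w_k\le\ell$. Lemma \ref{lem:cap}(b) at level $b$ gives $b\vee v(I\cup k|K)\ge\ell$. At level $\ell$, where the two $Q$'s agree, it gives $v(I\cup k|K)\le\ell$. So $b\vee v(I\cup k|K)=\ell$, and
\[
b\vee W(I\cup k|K)=\ell\wedge\big(b\vee Q(I|K)\vee\tilde w_k\big)=b\vee W(I|K)\vee\tilde w_k .\qedhere
\]
\end{proof}

\subsection{Theorem \ref{thm:policy} and Proposition \ref{prop:values}}

\begin{proof}
Consider any state after $t$ discoveries, including states reached by inspecting out of order. Let $\Hc\subseteq\F_t$ be the consumer's information. Write $W^g=W(I_g|K_g)$, $v^g=v(I_g|K_g)$ and $\ell=b\vee\max_gv^g$. Lemmas \ref{lem:order} and \ref{lem:cap}(a) give $z^s_g=b\vee v^g$, so this is the $\ell$ of Proposition \ref{prop:values}. The candidate value function is
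\[
U=\E\big[\,b\vee\max_gW^g\vee D_t\ \big|\ \Hc\,\big].
\]
Below, \emph{deleting} an undiscovered product means setting its capped value to $-\infty$.

\medskip\noindent\emph{Step 1: the consumer knows $d_t$ where it matters.}
Call a spread class \emph{pending} if $I_g\neq\emptyset$. Let $Q^0_t$ be computed with the undiscovered members of all pending classes deleted. By Lemma \ref{lem:spread}(b), their capped values are at most $\ell$. Lemma \ref{lem:disc}(b) then gives $\ell\vee Q_t=\ell\vee Q^0_t$.

The law of $Q^0_t$ given $\F_t$ depends only on the signals and on the match values of spread classes that are not pending. The consumer has observed all of these. Hence the function
\[
\varphi(z)=\E[(Q_t-z)^+\mid\F_t]=\E[(Q^0_t-z)^+\mid\Hc],\qquad z\ge\ell,
\]
is known to her. It determines $\ell\vee d_t$, and whether $d_t\ge\ell$.

\medskip\noindent\emph{Step 2: inspection.}
Let $U'$ be the candidate value after inspecting $j\in I_g$. I show that $U\ge-c_g+\E[U'\mid\Hc]$, with equality if $j$ is first-ranked in $I_g$ and $v^g=\ell\vee d_t$.

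Put $X=b\vee W^g$ and $X'=b\vee u_j\vee W(I_g\setminus j\,|\,K_g\cup j)$, and let $W^{-g}=\max_{g'\ne g}W^{g'}$. The variable $D_t$ does not depend on which products have been inspected, so
\[
U-\E[U'\mid\Hc]=\E\big[X\vee W^{-g}\vee D_t-X'\vee W^{-g}\vee D_t\ \big|\ \Hc\big].
\]
Let $D^g_t\le D_t$ be computed with the undiscovered members of $g$ deleted. If $g$ is local, then $D^g_t=D_t$.

If $g$ is spread and some undiscovered member counts, Lemma \ref{lem:spread}(b) gives $X=X'=b\vee\max_{i\in I_g}u_i$. Thus no undiscovered member counts on the event $\{X\ne X'\}$. This event is in $\F_t$, so $D_t=D^g_t$ on it by Lemma \ref{lem:disc}(b). Off the event, the integrand is zero with either $D_t$ or $D_t^g$. In all cases we may therefore replace $D_t$ by $D^g_t$.

Given $\Hc$, the variable $Z=b\vee W^{-g}\vee D^g_t$ is independent of the match values in $I_g$. Conditioning on $Z$ and applying \eqref{eq:bell} with $z=Z$ gives the inequality. If $v^g=\ell\vee d_t$, then $Z\le v^g$, which gives the equality case.

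\medskip\noindent\emph{Step 3: discovery.}
Let $U'$ be the candidate value after a discovery. I show that $U\ge-c^d_t+\E[U'\mid\Hc]$, with equality if $d_t\ge\ell$.

The variable $Z=b\vee\max_gW^g$ is $\F_t$-measurable and at most $\ell$. After the discovery it becomes $Z\vee P_{t+1}$. For new local classes this holds by the definition of the capped values. For spread classes it follows from Lemma \ref{lem:spread}(c), adding the new members one at a time. Hence $\E[U'\mid\Hc]=\E[Z\vee Q_t\mid\Hc]$. Apply Lemma \ref{lem:cap}(a) given $\F_t$ and take expectations given $\Hc$.

\medskip\noindent\emph{Step 4: verification.}
Clearly $U\ge b$, with equality if $\ell\vee d_t=b$. Call a policy \emph{tight} if it always takes an action that meets this equality condition or that of Step 2 or 3. Tight policies exist by Step 1.

Fix any policy. In period $n$, let $b_n$, $U_n$, $C_n$ and $\Hc_n$ be the best option, the candidate value, the accumulated cost and the information. After stopping, freeze these and set $U_n=b_n$. Since $t$ discoveries cost at least $\kappa t$, condition \eqref{eq:R} and Lemma \ref{lem:disc}(a) give
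\begin{equation}\label{eq:bound}
b_n-C_n\le R-C_n/2,\qquad U_n-C_n\le\E[R\mid\Hc_n]-C_n/2 .
\end{equation}

If $\E C_\infty=\infty$, the first bound shows that the expected payoff is $-\infty$. Otherwise the policy stops almost surely, because pages are finite and discoveries cost at least $\kappa$. By Steps 2 and 3, $U_n-C_n$ is then a supermartingale, so $\E[b_n-C_n]\le U_0$. Monotone convergence of $b_n$ and $C_n$ shows that the expected payoff is at most $U_0$.

Under a tight policy, $\E[U_{n+1}-C_{n+1}\mid\Hc_n]=U_n-C_n$. Together with \eqref{eq:bound} and $U_n\ge u_0$, this shows inductively that $U_n-C_n$ is integrable, and hence a martingale. Then \eqref{eq:bound} gives $\E C_n\le2(\E R-U_0)$ for all $n$. So the policy stops almost surely, and $U_n-C_n$ converges to its payoff. This sequence is bounded above by the uniformly integrable sequence $\E[R\mid\Hc_n]$. By Fatou's lemma, the expected payoff is at least $U_0$. Tight policies are therefore optimal, and the value is $U_0$.

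\medskip\noindent\emph{Step 5: the rules of the theorem are tight.}
The stand-alone discovery problem with outside option $z\ge b$ is itself an instance of the model. It is obtained by removing the sets $I_g$ and conditioning on $\Hc$, which preserves sorting, monotonicity and \eqref{eq:R}. Mark its variables with hats. By Step 4, its value is $\E[z\vee\hat D_t\mid\Hc]$. Hence $z^d=b\vee\hat d_t$ by Lemma \ref{lem:cap}(a).

Let $g$ be pending in the original state. Apply Lemma \ref{lem:spread}(a) in the stand-alone problem, with $K=K_g$ and with $x$ the largest partial valuation in $I_g$. It shows that the undiscovered members of $g$ have capped values at most $v^g\le\ell$ in that problem too. Once the undiscovered members of all pending classes are deleted, the two problems have the same recursion \eqref{eq:disc}. Therefore
\[
\E[(\hat Q_t-z)^+\mid\Hc]=\varphi(z)\qquad\text{for }z\ge\ell .
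\]
It follows that $\ell\vee z^d=\ell\vee d_t$, and that $\hat d_t\ge\ell$ if and only if $d_t\ge\ell$. Each of the three rules thus selects a tight action. This proves Theorem \ref{thm:policy} and Proposition \ref{prop:values}(b).

\medskip
The first claim of Proposition \ref{prop:values}(a) was noted at the start. The second follows from Lemma \ref{lem:spread}(c) by removing the last-ranked members of $I_g$ one at a time. For (c), use backward induction in each truncation. If $D_{t+1}\le m_{t+1}\le m_t$, then $m_t\vee Q_t=m_t\vee P_{t+1}$, so $d_t=m_t$ and $D_t\le m_t$. Now let $T\to\infty$.
\end{proof}

\subsection{Theorem \ref{thm:converse}}

\begin{proof}
(a) Suppose \eqref{eq:mono} fails for some $k$. By continuity in $z$, it fails with positive probability at some fixed rational $z$. So there is a history $a=(y_1,\dots,y_{k-1})$ with entries at most $z$ such that, with $\gamma=G(z\mid a)$,
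\[
\eta=\E\big[\one\{Y_k\le z\}\,(G(z\mid a,Y_k)-\gamma)^+\mid a\big]>0 .
\]
Set all partial valuations to $0$ and $u_0=z$. Let $k-1$ products be inspected already, with outcomes $a$. One more is known, and a last one can be discovered. Let inspection cost $\gamma+\eta/4$ and discovery cost $\eta/4$.

In either stand-alone problem, the best policy that does not stop at once loses $\eta/4$. In the full problem, inspect the known product, which has expected net gain $-\eta/4$. If $Y_k\le z$ and $G(z\mid a,Y_k)>\gamma+\eta/2$, go on to discover and inspect the last product. This adds at least $\eta-\eta/2$ in expectation. The total gain over stopping is at least $\eta/4$.

(b) An infinite exchangeable sequence whose first two terms are independent is i.i.d. Indeed, if $\theta$ is its de Finetti measure, then $\operatorname{Var}\theta(B)=\operatorname{Cov}(\one\{Y_1\in B\},\one\{Y_2\in B\})=0$ for every Borel set $B$. So here $Y_1$ and $Y_2$ are dependent.

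The values $G(z\mid Y_1)$ at rational $z$ determine the law of $Y_2$ given $Y_1$. Hence $G(z\mid Y_1)$ is not almost surely constant for some $z$. Its mean is $\gamma=G(z)$, so $\eta=\E[(G(z\mid Y_1)-\gamma)^+]$ lies in $(0,\gamma]$.

Let $u_0=z$, let inspection cost $\eta/3$, and let discovery cost $\gamma$. The undiscovered product has $x_2=0$. The known product has $x_1$ so low that $G(z-x_1)<\eta/3$. Inspection alone then has negative net gain, and discovery alone has net gain $-\eta/3$.

In the full problem, inspect product 1. If $G(z\mid Y_1)>\gamma+\eta/3$, discover and inspect product 2. Even if product 1 is never bought, the gain over stopping is at least $-\eta/3+(\eta-\eta/3)>0$.
\end{proof}

\subsection{Proposition \ref{prop:myopic}}

\begin{proof}
Fix $c^d$ and write $m=m_0$. From $d_0=m$ we get $\E(P_1\vee D_1-m)^+=\E(P_1-m)^+$, so $D_1\le P_1\vee m$ almost surely. Given $\sigma_1$, the variables $P_1$ and $D_1$ are independent, and $P_1\le m$ has positive probability. Hence $D_1\le m$ almost surely.

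Lemma \ref{lem:cap}(a) now gives $\E[(P_2-m)^+\mid\F_1]\le c^d$. By exchangeability the left side has mean $c^d$, so it is almost surely constant. As $c^d$ varies, $m$ takes every value below the essential supremum of $P_1$. Thus $P_2$ is independent of $\F_1$, and in particular of $P_1$. The sequence $(P_t)$ is exchangeable, so it is i.i.d.\ by the observation in the proof of Theorem \ref{thm:converse}(b).
\end{proof}

\subsection{Theorem \ref{thm:purchase}}

\begin{proof}
Unrolling the truncated recursion gives $D_0=\max_{1\le s\le T}\,(d_0\wedge\dots\wedge d_{s-1}\wedge P_s)$. All terms increase in $T$, so in the limit $D_0=\sup_{j:h_j\ge1}w_j$. Lemma \ref{lem:spread}(c) and the definition of the capped values give $u_0\vee\max_gW^g=u_0\vee P_0$ in the initial state. Hence the optimal payoff is $U_0=\E[\sup_jw_j]$.

A policy of Theorem \ref{thm:policy} inspects each class in order of rank. In every period, the action it takes has route value $\ell\vee d_t$. For the inspection of a member $j$ of a spread class, this is because $\zeta_j=z^s_g>b$, so that $j$ counts. For the other actions it is immediate from tightness.

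The first untaken action on any route has value at most $\ell\vee d_t$. For a member of a spread class this follows from Lemma \ref{lem:spread}(a), and otherwise from the definition of $\ell$.

Suppose the policy buys $j$, and fix $k\ne j$. The actions common to the two routes form an initial segment of each. Consider the period in which the policy takes the action that attains $w_{j\setminus k}$. By then all common actions have been taken, while $k$ has not been bought. The first untaken action on the route of $k$ is therefore not on the route of $j$, and its value is at most $w_{j\setminus k}$. Hence $w_{k\setminus j}\le w_{j\setminus k}$. Taking the minimum with the values of the common actions gives $w_k\le w_j$.
\end{proof}

\end{document}
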